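\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\tl}{\mathrm{tl}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\mainmatter

\title{Approximating the Treelength of Planar\\ and Bounded Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a $(3/2+\eps)$-approximation of treelength that runs in $n^{O(\log\log n)}$ time on planar graphs and on graphs of bounded treewidth. We prove that any ratio below $3/2$ is NP-hard for bounded treewidth, and that planar graphs admit no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

The {\em length} of a tree decomposition of a connected graph $G$ is the largest distance in $G$ between two vertices that share a bag. The {\em treelength} $\tl(G)$ is the minimum length of a tree decomposition of $G$. Dourisboure and Gavoille~\cite{DG} introduced this parameter, which measures how closely $G$ resembles a tree at large scales~\cite{BS}.

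In general graphs, a breadth-first layering gives a decomposition of length at most $3\,\tl(G)+1$~\cite{DG}. Lokshtanov~\cite{Lok} proved that deciding whether $\tl(G)\le \ell$ is NP-complete for every fixed $\ell\ge 2$, so ratios below $3/2$ are NP-hard.

For {\em planar} graphs, the complexity of treelength has been an open question since the parameter was introduced (see~\cite{DDNN}). Their treewidth is at most linear in their treelength~\cite{DiG,CDN}. This suggests that every fixed value of treelength might be recognizable by dynamic programming, and that large values might be handled by an approximation scheme. However, bags of small diameter can contain many vertices, and bounded treewidth has proved hard to exploit. Dissaux, Ducoffe, Nisse and Nivelle~\cite{DDNN} gave a polynomial-time $3/2$-approximation for series-parallel graphs, which have treewidth two. For planar graphs, and for graphs of bounded treewidth, we know of no published ratio below $3$ and no published hardness of approximation. We obtain both.

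\begin{theorem}\label{thm:alg}
Fix $\eps>0$ and an integer $\omega$. Let $G$ be a connected $n$-vertex graph with positive edge lengths that is planar or has treewidth at most $\omega$. A tree decomposition of $G$ of length at most $(3/2+\eps)\cdot\tl(G)$ can be computed deterministically in $n^{O(\log\log n)}$ time.
\end{theorem}

\begin{theorem}\label{thm:hard}
For every integer $k\ge1$, it is NP-hard to distinguish
\begin{enumerate}
\item[(a)] $\tl(G)\le 28k$ from $\tl(G)\ge 29k$, for unweighted planar graphs of treewidth at most $4$;
\item[(b)] $\tl(G)\le 2k$ from $\tl(G)\ge 3k$, for unweighted graphs of treewidth at most $82$.
\end{enumerate}
\end{theorem}

So $3/2$ is the exact threshold for $n^{O(\log\log n)}$-time approximation on graphs of bounded treewidth, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$. On planar graphs, unless $\mathrm{P}=\mathrm{NP}$, there is no polynomial-time approximation scheme, even with a constant additive error. Nor does the problem become polynomial when both the treelength and the treewidth are fixed.

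\paragraph{\bf Summary of the Algorithm.}
We cut the graph recursively along small separators, decompose the two sides, and interleave the two decompositions. The difficulty is that an optimal interleaving may switch sides many times. We show that few switches are needed once the length may grow by a factor of $3/2$. Let $L$ be the target length.

\paragraph{Reduce to a hierarchy of small separators:}
After contracting clusters of diameter $O(\eps L)$, the graph has bounded treewidth. It then has a recursive partition of logarithmic depth in which every piece meets the rest of the graph in $O(1)$ {\em portals}.

\paragraph{Round the distances to the portals:}
The {\em type} of a vertex is its tuple of rounded distances to the portals. Call a vertex near if it is within about $L/2$ of a portal. Two vertices from opposite sides that are not near cannot share a bag. On the other hand, if a near type occurs in two bags, then it is within about $3L/2$ of every vertex of the opposite side that appears between them. Hence only the first and last occurrences of each type along a path need to be synchronized.

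\paragraph{Merge the two sides along a skeleton:}
The synchronization points form a small tree, which we call a {\em skeleton}. The algorithm guesses the skeleton and the types allowed on each part of it. Along a skeleton edge, one side waits while the other advances, and then they exchange roles.

\paragraph{Keep the skeletons small:}
A piece inherits the synchronization points of all its ancestors. A potential argument shows that each level adds only $O(1)$ points in an amortized sense. The resulting subproblems have descriptions of $O(\log n\log\log n)$ bits.

\paragraph{\bf Related Work.}
Weimann and Yuster~\cite{WY} approximate the diameter of a planar graph by rounding, at a known scale, the distances to a constant number of separator vertices, which leaves a constant number of distinct tuples. Our types are such tuples. Our reduction from planar graphs uses the shortcut partitions of Chang et al.~\cite{CCL}.

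Bounding the interleaving of two partial decompositions is also the theme of the typical sequences of Bodlaender and Kloks~\cite{BK} and the dealternation lemma of Boja\'nczyk and Pilipczuk~\cite{BP}. Those results concern the size of bags and lose nothing. For the diameter of bags, Theorem~\ref{thm:hard} shows that a loss is unavoidable.

Deciding treelength is a chordal sandwich problem, as is triangulating a colored graph. Bodlaender et al.~\cite{BFHWW} prove the latter hard on thin graphs by forcing long parallel strings to advance together, and our reduction follows the same principle. In our setting the forbidden pairs must be the far pairs of a planar metric, in which only two vertices can be attached to all the strings. We therefore use a constant number of labels, whose main conflicts are between antipodal heights on paths joining two poles.

\section{The Algorithm}

We view trees as one-dimensional complexes, so that every edge is a closed segment. A {\em model} of a graph is a finite tree $T$ with a nonempty closed connected set $T_x\subseteq T$ for every vertex $x$, such that the sets of adjacent vertices intersect. We say that $x$ is {\em present} at the points of $T_x$. The vertices present at a point form its {\em bag}. Subdividing $T$ at the boundary points of all the sets turns a model into a tree decomposition, and conversely every tree decomposition gives a model of the same length. We use two standard facts:
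\begin{itemize}
\item Pairwise intersecting subtrees have a common point (the Helly property).
\item If a point lies between a point of $T_x$ and a point of $T_y$, then its bag {\em separates} $x$ from $y$, meaning that it meets every $x$-to-$y$ path.
\end{itemize}
In this section $\eps\le1$, and hidden constants may depend on $\eps$ and $\omega$.

\subsection{Reduce to a hierarchy of small separators}\label{ss:reduce}

The value $\ell=\tl(G)$ is one of the $O(n^2)$ distances in $G$. We try all of them and return the best decomposition found, so we may assume that $\ell$ is known. Let
\[
\delta=\eps\ell/20,\qquad L=\ell+\delta,\qquad \Lambda=3L/2+8\delta .
\]
We partition $V(G)$ into connected {\em clusters} of diameter at most $\delta/2$, and contract them to get a simple graph $H$. If $G$ has treewidth at most $\omega$, the clusters are single vertices. If $G$ is planar, we use the following result of~\cite{CCL} with $\Delta=\delta/2$. For every $\Delta>0$, one can find in polynomial time a partition into connected clusters of diameter at most $\Delta$, such that the clusters of any $u,v$ are joined in the contracted graph by a path with $O(1+d_G(u,v)/\Delta)$ edges.

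Fix a representative in every cluster. For $x,y\in V(H)$, let $d(x,y)$ be the distance in $G$ between their representatives. Lengths of models of $H$ are measured in the metric $d$.

\begin{lemma}\label{lem:H}
The graph $H$ has treewidth $O(1)$ and a model of length at most $L$. Moreover, if $Z$ separates $x$ from $y$ in $H$, then some $z\in Z$ satisfies
\begin{equation}\label{eq:sep}
d(x,z)+d(z,y)\le d(x,y)+\delta .
\end{equation}
\end{lemma}
\begin{proof}
Take an optimal model of $G$, and give each cluster the union of the sets of its vertices. This is a model of $H$. Clusters that share a bag contain vertices at distance at most $\ell$, so the length is at most $\ell+\delta$. In the planar case such clusters are also $O(1/\eps)$ edges apart in $H$. An unweighted planar graph of treelength $\lambda$ has treewidth $O(\lambda)$~\cite{DiG,CDN}, so $H$ has treewidth $O(1/\eps)$.

For~\eqref{eq:sep}, a shortest path between the representatives of $x$ and $y$ visits some cluster $z\in Z$. A detour to the representative of $z$ adds at most $\delta$. \qed
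\end{proof}

It suffices to find a model of $H$ of length at most $\Lambda$. Giving each vertex of $G$ the set of its cluster then yields length at most $\Lambda+\delta\le(3/2+\eps)\ell$. We assume that $H$ has at least two edges, since otherwise one bag is enough.

A graph of treewidth $O(1)$ has a binary tree decomposition of width $O(1)$ and depth $O(\log n)$, and one can be found in polynomial time~\cite{Bod}. (We discard any guess of $\ell$ for which the treewidth exceeds the bound of Lemma~\ref{lem:H}.) Hanging each edge below a bag that contains it gives a {\em hierarchy}. This is a rooted full binary tree of depth $O(\log n)$ whose leaves are the edges of $H$. We call its nodes {\em pieces}. For a piece $p$, let $H_p$ be the subgraph formed by the edges below $p$, and let $V_p$ be its vertex set. The {\em portals} $Z_p$ are the vertices of $V_p$ that are incident to an edge outside $H_p$. They lie in one bag, so $|Z_p|=O(1)$.

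Only the root has no portals. The set $Z_p$ separates every vertex of $V_p$ from every vertex incident to an edge outside $H_p$. If $p$ has children $q$ and $r$, then $Z_p\subseteq Z_q\cup Z_r$ and $V_q\cap V_r=Z_q\cap Z_r$.

\subsection{Round the distances to the portals}

Let $p$ be a piece other than the root. The {\em $p$-type} of $x\in V_p$ is the tuple
\[
\big(\lfloor \min\{d(x,z),2L\}/\delta\rfloor\big)_{z\in Z_p}.
\]
There are $O(1)$ different $p$-types. By an {\em ancestor} of $p$ we mean any piece on the path from $p$ to the root, including $p$ and excluding the root. The {\em near} vertices of $p$ are
\[
N_p=\{x\in V_p:\ d(x,Z_{p'})\le L/2+\delta\text{ for some ancestor $p'$ of $p$}\}.
\]
Thus $N_{p'}\cap V_p\subseteq N_p$ for every ancestor $p'$ of $p$. Since $Z_p$ separates $V_p$ from $Z_{p'}$, inequality~\eqref{eq:sep} gives
\begin{equation}\label{eq:near}
d(x,Z_p)\le L/2+2\delta\qquad\text{for all }x\in N_p .
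\end{equation}

For the analysis, fix a model $(T^*,(T^*_x))$ of $H$ of length at most $L$. A point of $T^*$ is {\em $p$-calm} if every vertex of $V_p$ present there belongs to $N_p$. A set of points is $p$-calm if all its points are. A point that is calm for a piece is calm for both its children. In the next three lemmas, $q$ and $r$ are siblings, in either order.

\begin{lemma}\label{lem:calm}
Every point of $T^*$ is $q$-calm or $r$-calm.
\end{lemma}
\begin{proof}
Let $x\in V_q$ and $y\in V_r$ share a bag. By~\eqref{eq:sep}, some $z\in Z_q$ has $d(x,z)+d(z,y)\le L+\delta$. The set $Z_r$ separates $y$ from $z$, so $d(y,Z_r)\le d(y,z)+\delta$. Hence $d(x,Z_q)+d(y,Z_r)\le L+2\delta$, which implies $x\in N_q$ or $y\in N_r$. \qed
\end{proof}

\begin{lemma}\label{lem:type}
Let $x,x'\in V_q$ have the same $q$-type, and let $y,y'\in V_r$ have the same $r$-type. If $d(x',y')\le 3L/2+4\delta$, then $d(x,y)\le\Lambda$.
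\end{lemma}
\begin{proof}
Take $z\in Z_q$ with $d(x',z)+d(z,y')\le d(x',y')+\delta$. As $\delta\le L/20$, we have $d(x',z)\le 2L-\delta$. Equality of types then gives $d(x,z)\le d(x',z)+\delta$, so $d(x,y')\le 3L/2+6\delta$. Since $3L/2+7\delta\le 2L-\delta$, the same argument applies with $Z_r$ and replaces $y'$ by $y$ at a further cost of $2\delta$. \qed
\end{proof}

The next lemma is where the factor $3/2$ arises.

\begin{lemma}\label{lem:between}
Let $x\in N_q$, and let $x_1,x_2\in V_q$ have the $q$-type of $x$. Let $y,y'\in V_r$ have the same $r$-type. If $y'$ is present at a point of $T^*$ that lies between a point of $T^*_{x_1}$ and a point of $T^*_{x_2}$, then $d(x,y)\le\Lambda$.
\end{lemma}
\begin{proof}
By~\eqref{eq:near}, some portal of $q$ is within $L/2+2\delta$ of $x$. It is within $L/2+3\delta$ of both $x_1$ and $x_2$, so $d(x_1,x_2)\le L+6\delta$. The bag of the given point separates $x_1$ from $x_2$. By~\eqref{eq:sep}, it contains a vertex within $L/2+4\delta$ of $x_i$ for some $i\in\{1,2\}$. The bag also contains $y'$, so $d(x_i,y')\le 3L/2+4\delta$. Now apply Lemma~\ref{lem:type}. \qed
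\end{proof}

\subsection{Merge the two sides along a skeleton}

A {\em skeleton} is a finite tree. Its {\em cells} are its nodes and its closed edges, and its subtrees are understood to be nonempty unions of cells. A {\em task} for a piece $p$ consists of a skeleton $S$, a subtree $R_z\subseteq S$ for each $z\in Z_p$, and a {\em labeling} that assigns a set $A(\sigma)\subseteq V_p$ to each cell $\sigma$. A {\em solution} is a model of $H_p$ of length at most $\Lambda$, in a tree $T\supseteq S$, such that
\begin{itemize}
\item $R_z\subseteq T_z$ for every $z\in Z_p$, and
\item $x\in A(\sigma)$ whenever $T_x$ meets the cell $\sigma$.
\end{itemize}
The {\em root task} has a single node, labeled $V(H)$. Its solutions are the models that we seek.

Let $p$ have children $q$ and $r$, and let $c$ stand for either child. A {\em split} of a task for $p$ consists of the following:
\begin{itemize}
\item a skeleton $S'$ that contains a subdivision of $S$;
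\item a subtree $R'_z\subseteq S'$ for each $z\in Z_q\cup Z_r$;
\item for each child $c$, a subtree $S_c\subseteq S'$ and a labeling $A_c$ of all of $S'$ by subsets of $V_c$.
\end{itemize}
It defines a task for $c$, with skeleton $S_c$, subtrees $R'_z\cap S_c$, and the restriction of $A_c$. Call two vertex sets {\em close} if every vertex of one is within $\Lambda$ of every vertex of the other. The split is {\em valid} if it satisfies three conditions.
\begin{enumerate}
\item[(V1)] $R_z\subseteq R'_z$ for $z\in Z_p$. For $z\in Z_c$, the subtree $R'_z$ meets $S_c$, and $z\in A_c(\sigma)$ for every cell $\sigma$ that meets $R'_z$.
\item[(V2)] $A_c(\sigma)\subseteq A_c(\sigma')$ for cells $\sigma\subseteq\sigma'$ of $S'$. Also, $A_c(\sigma)\subseteq A(\sigma')$ whenever the cell $\sigma$ of $S'$ lies in the cell $\sigma'$ of $S$.
\item[(V3)] $A_q(\alpha)$ and $A_r(\alpha)$ are close for every node $\alpha$ of $S'$. The ends of every edge $e$ of $S'$ can be ordered as $(\alpha,\beta)$ so that $A_q(e)$ is close to $A_r(\alpha)$, and $A_q(\beta)$ is close to $A_r(e)$.
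\end{enumerate}

\begin{lemma}\label{lem:sound}
From a valid split and solutions of its two tasks, one can construct a solution of the task for $p$.
\end{lemma}
\begin{proof}
We first extend each solution to $S'$. Glue its tree to $S'$ along $S_c$, and replace $T_z$ by $T_z\cup R'_z$ for $z\in Z_c$. These sets are connected by (V1). No new pair of sets intersects: if $R'_z$ meets $R'_{z'}$, then by the Helly property they meet in $S_c$. By (V1) and the first part of (V2), the extended model respects $A_c$ on every cell of $S'$.

Next we modify the two models on each edge $e=(\alpha,\beta)$ of $S'$, ordered as in (V3). In the model of $H_q$, we compress the contents of $e$ into the half of $e$ at $\alpha$. The vertices present at $\beta$ are extended over the other half. In the model of $H_r$, we compress the contents of $e$ into the half at $\beta$. The vertices present at $\alpha$ are extended over the other half. Branches attached to the interior of $e$ move with their attachment points, and branches attached to nodes stay in place. Each model keeps the same intersecting pairs, still respects its labeling, and still has $R'_z\subseteq T_z$.

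Finally, we glue the two trees along $S'$. A vertex $z$ that belongs to both sides gets the union of its two sets, which is connected because both contain $R'_z$. The result is a model of $H_p$. Suppose that the set of $x$ from the first model meets the set of $y$ from the second. They meet in $S'$. At a node $\alpha$ we have $(x,y)\in A_q(\alpha)\times A_r(\alpha)$. On the first half of $e$ we have $(x,y)\in A_q(e)\times A_r(\alpha)$, and on the second half we have $(x,y)\in A_q(\beta)\times A_r(e)$. So the length is at most $\Lambda$ by (V3). The two other requirements follow from the first part of (V1) and the second part of (V2). \qed
\end{proof}

Now let $p$ be a leaf, with edge $xy$. We {\em accept} a task for $p$ if $d(x,y)\le\Lambda$, each portal $z$ belongs to $A(\sigma)$ for all cells $\sigma$ meeting $R_z$, and $R_x$ meets $R_y$ in case both $x$ and $y$ are portals. An accepted task is solved by taking $T_z=R_z$ for the portals. If $y$ is not a portal, then $x$ is. In that case we attach a new edge to $R_x$, add it to $T_x$, and let $T_y$ be its free end.

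\subsection{Keep the skeletons small}

The algorithm only considers labelings with a short description. Let $C$ be a sufficiently large constant. A {\em description} of a labeling of $S$ for the piece $p$ has two parts.
\begin{itemize}
\item For each ancestor $p'$ of $p$, it lists at most $C$ pairs $(\pi,\Sigma)$. Here $\pi$ is a path in $S$, possibly a single node, and $\Sigma$ is a set of $p'$-types. The pair requires that on every cell $\sigma\subseteq\pi$, all vertices have their $p'$-type in $\Sigma$.
\item For each cell, it may name one ancestor $p'$. This requires that on that cell all vertices belong to $N_{p'}$.
\end{itemize}
The set $A(\sigma)$ consists of the vertices of $V_p$ that meet all the requirements on $\sigma$. A task or a split is {\em small} if its skeleton has at most $C\log n$ nodes and its labelings are given by descriptions. A description restricts to any subtree, so the two tasks of a small split are small.

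The algorithm processes the hierarchy bottom up. At a leaf it solves all accepted small tasks. At any other piece it goes over all small tasks. For each of them it looks for a valid small split whose two tasks are already solved, and if there is one, it applies Lemma~\ref{lem:sound}.

\begin{lemma}\label{lem:complete}
The algorithm solves the root task.
\end{lemma}
\begin{proof}
Working top down, we define a small task for every piece and a valid small split for every inner piece. All skeletons are subsets of $T^*$, each with its own choice of nodes. Fix a point $o_x\in T^*_x$ for every vertex $x$. The skeleton of the root is a single point $o_z$, where $z$ is a portal of one of its children. For every other piece $p$, the skeleton $S_p$ will be the smallest subtree of $T^*$ that contains $\{o_z:z\in Z_p\}$, and we will have $R_z=T^*_z\cap S_p$.

\smallskip\noindent{\bf The skeleton of the split.}
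Let $p$ have children $q$ and $r$. Let $S'\supseteq S_p$ be the smallest subtree of $T^*$ that contains the points $o_z$ for $z\in Z_q\cup Z_r$, and put $R'_z=T^*_z\cap S'$. These points and the branch points of $S'$ cut it into $O(1)$ closed paths, which we call {\em legs}. A $c$-type {\em occurs} at a point if a vertex of $V_c$ of that type is present there. On each leg, the following $O(1)$ points are {\em events}:
\begin{itemize}
\item its two ends;
\item the first and last point of each $R'_z$ that meets it;
\item the first and last occurrence of each $q$-type and each $r$-type that occurs on it.
\end{itemize}
We divide the path between any two consecutive events into three closed paths, called {\em phases}. The two outer phases are chosen so short that every vertex present somewhere on one of them is present at its event. This is possible because the finitely many sets $T^*_x$ are closed. If $S'$ is a single point, we regard it as an event and an outer phase. The nodes of $S'$ are initially the nodes of $S_p$ and the ends of the phases.

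Call a point {\em quiet} if it is both $q$-calm and $r$-calm. If an edge of $S'$ has no quiet end but contains a quiet point, we subdivide it at one such point. Afterwards:
\begin{equation}\label{eq:edge}
\text{every edge of $S'$ has a quiet end, or is $q$-calm, or is $r$-calm.}
\end{equation}
Indeed, the points that are not $q$-calm form a closed set, and so do the points that are not $r$-calm. The two sets are disjoint by Lemma~\ref{lem:calm}. An edge with no quiet point is covered by them. Since it is connected, it misses one of the two.

\smallskip\noindent{\bf The size of the skeletons.}
Let $\mu_p$ be the number of nodes of $S_p$ plus the number of its edges with no $p$-calm end. At the root, $\mu_p=1$. Let $\mu'$ be the number of nodes of $S'$ plus the number of its edges with no quiet end.

Before the subdivisions at quiet points, $S'$ has only $O(1)$ nodes and edges that are not nodes and edges of $S_p$. Since $p$-calm points are quiet, $\mu'\le\mu_p+O(1)$ at this stage. Each subdivision adds one node and eliminates one edge with no quiet end, so it leaves $\mu'$ unchanged. Finally, $\mu_q,\mu_r\le\mu'$. The hierarchy has depth $O(\log n)$, so all skeletons have $O(\log n)$ nodes.

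\smallskip\noindent{\bf The labelings.}
For a cell $\sigma$ of $S'$, let $A_c(\sigma)$ consist of the vertices $x\in V_c$ such that, for every ancestor $p'$ of $c$:
\begin{enumerate}
\item[(i)] if $\sigma$ lies in a phase $\pi$ created when splitting the parent of $p'$, then the $p'$-type of $x$ occurs somewhere on $\pi$;
\item[(ii)] if $\sigma$ is $p'$-calm, then $x\in N_{p'}$.
\end{enumerate}
This labeling has a description. In (i), each ancestor contributes $O(1)$ phases, and the cells of $S'$ inside a phase form a path, if there are any. In (ii), it is enough to name the highest ancestor for which $\sigma$ is calm.

Every vertex of $V_c$ that is present somewhere on $\sigma$ satisfies (i) and (ii). Together with $o_z\in R'_z\cap S_c$ for $z\in Z_c$, this gives (V1). Passing to a smaller cell, or from $p$ to a child, only adds requirements. This gives (V2).

\smallskip\noindent{\bf Condition (V3).}
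We claim that if the cells $\sigma$ and $\sigma'$ lie in one phase $\pi$ of $S'$, and $\sigma$ is $q$-calm or $\sigma'$ is $r$-calm, then $A_q(\sigma)$ and $A_r(\sigma')$ are close.

By symmetry, assume that $\sigma$ is $q$-calm. Let $x\in A_q(\sigma)$ and $y\in A_r(\sigma')$. Then $x\in N_q$ by (ii). By (i), some $x'\in V_q$ with the type of $x$ and some $y'\in V_r$ with the type of $y$ are present on $\pi$. If $\pi$ is an outer phase, then both are present at its event. So $d(x',y')\le L$, and Lemma~\ref{lem:type} gives $d(x,y)\le\Lambda$. If $\pi$ is a middle phase, then it contains no event. The first and last occurrences of the type of $x$ on the leg therefore lie on opposite sides of $\pi$, and Lemma~\ref{lem:between} gives $d(x,y)\le\Lambda$. This proves the claim.

Every cell of $S'$ lies in a phase. The claim and Lemma~\ref{lem:calm} give (V3) at the nodes. For an edge we use~\eqref{eq:edge}. If the edge is $q$-calm or $r$-calm, the claim applies to either order of its ends. Otherwise one end is quiet, and the other is calm for at least one child. We can then order the ends as $(\alpha,\beta)$ so that $\alpha$ is $r$-calm and $\beta$ is $q$-calm, and the claim applies again.

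\smallskip\noindent{\bf The leaves.}
At a leaf $p$ with edge $xy$ we have $d(x,y)\le L$, and the condition on the labels follows from (V1). If both $x$ and $y$ are portals, then $T^*_x$, $T^*_y$ and $S_p$ intersect pairwise, so $R_x$ meets $R_y$. Hence all our leaf tasks are accepted. By induction, the algorithm solves every task that we defined. \qed
\end{proof}

\subsection{Running time}

Let $m=C\log n$. A skeleton with at most $m$ nodes is specified by $O(m\log m)$ bits, and each of its subtrees by $O(m)$ bits. A description lists $O(m)$ pairs $(\pi,\Sigma)$ and names $O(m)$ ancestors, at $O(\log m)$ bits each. So every piece has
\[
2^{O(m\log m)}=n^{O(\log\log n)}
\]
small tasks and small splits. The sets $A(\sigma)$ can be listed, and (V1)--(V3) checked, in polynomial time. Solutions have polynomial size, since a merge adds only $O(m)$ nodes to the two trees. There are $O(n)$ pieces and $O(n^2)$ guesses of $\ell$. This completes the proof of Theorem~\ref{thm:alg}.

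\section{The Lower Bounds}

We reduce from $3$-colorability, which is NP-complete~\cite{GJS}. We first construct a graph $J$ in which certain pairs of vertices {\em conflict}. A model of $J$ is {\em legal} if no bag contains a conflicting pair. We then realize the conflicts as large distances, once in a planar graph and once in a graph of bounded treewidth.

\subsection{Reduce $3$-coloring to finding a legal model}

Let $F$ be a graph with edges $e_1,\dots,e_m$, and let $N=12m+5$. The graph $J$ has four special vertices $s,t,g,g'$. Every other vertex has a {\em height}. Let $h_1,h_2,\dots$ be the sequence that repeats $2,5,-2,-5$. The graph $J$ consists of the following parts.
\begin{itemize}
\item The {\em clock} is a path $s,w_1,\dots,w_N,t$, where $w_i$ has height $h_i$. We also add the edges $g'w_1$, $g'w_3$, $gw_{N-2}$ and $gw_N$.
\item Each $u\in V(F)$ has a {\em string}, which is a path $s,u_1,\dots,u_{N+8},t$, where $u_i$ has height $h_i$.
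\item For each edge $e_i=uv$ of $F$, let $j=12i+1$. We add a vertex of height $8$ adjacent to $u_{j-1}$ and $u_{j+1}$, and a vertex of height $-8$ adjacent to $v_{j-1}$ and $v_{j+1}$. These are the {\em marks} of $u_j$ and $v_j$.
\item Each string vertex $u_i$ has two {\em guards}, of heights $10$ and $-12$. Guards are isolated in $J$.
\end{itemize}
Two vertices conflict if their heights sum to zero. In addition, the pairs $st$, $sg'$ and $gt$ conflict. Note that $h_a+h_b=0$ exactly when $a-b\equiv2\pmod 4$.

\begin{lemma}\label{lem:yes}
If $F$ is $3$-colorable, then $J$ has a legal model in which every bag contains all guards. Moreover, each of the pairs $sg$, $g't$, $gw_i$, $g'w_i$ shares a bag, and each mark shares a bag with the vertex it marks.
\end{lemma}
\begin{proof}
Take a proper coloring $u\mapsto o(u)\in\{0,4,8\}$. For $1\le i<N$, let the bag $B_i$ contain $g,g',w_i,w_{i+1}$ and, for every $u$, the vertices $u_{i+o(u)}$ and $u_{i+o(u)+1}$ with their marks. Obtain $B_0$ from $B_1$ by replacing $g'$ with $s$. Obtain $B_N$ from $B_{N-1}$ by replacing $g$ with $t$. Arrange $B_0,\dots,B_N$ in a path.

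For each $u$, attach to $B_0$ the path of bags $\{s,u_b,u_{b+1}\}$ for $b=o(u),\dots,1$. Attach to $B_N$ the path of bags $\{t,u_b,u_{b+1}\}$ for $b=N+o(u),\dots,N+7$. Add all guards to all bags. Since marked indices lie between $13$ and $N-4$, this is a tree decomposition of $J$, and the listed pairs share bags.

The clock and string vertices in one bag have only two heights, which are consecutive in the sequence, so they do not conflict. For $1\le i<N$, the indices in $B_i$ lie between $i$ and $i+9$, so all marks in $B_i$ come from a single edge $uv$ of $F$. Both of its marks are in $B_i$ only if $|o(u)-o(v)|\le1$, which the coloring excludes. \qed
\end{proof}

\begin{lemma}\label{lem:no}
If $J$ has a legal model, then $F$ is $3$-colorable.
\end{lemma}
\begin{proof}
Let $\hat J\supseteq J$ be the intersection graph of the sets $T_x$ of a legal model. It is chordal~\cite{Gav}, and conflicting vertices are not adjacent in it.

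\smallskip\noindent{\bf Induced paths.}
The path $w_1,\dots,w_N$ is induced in $\hat J$. Indeed, vertices two steps apart conflict, so a shortest chord would close an induced cycle of length at least four. The same holds for every path $u_1,\dots,u_{N+8}$.

The vertex $s$ is not adjacent to $w_3$, since both diagonals of the cycle $s,w_1,g',w_3$ would be conflicts. So $s$ is adjacent to no $w_j$ with $j\ge3$, because the least such $j$ would give an induced cycle of length at least four. Symmetrically, $t$ is adjacent to no $w_j$ with $j\le N-2$. Hence the clock contains an induced $s$-to-$t$ path of $\hat J$ that includes $w_2,\dots,w_{N-1}$. Each string also contains an induced $s$-to-$t$ path, whose inner vertices have consecutive indices. Fix these paths, and call their inner vertices {\em active}.

Let $P$ be the shortest path of the tree from $T_s$ to $T_t$, directed towards $T_t$. Write $I(x)=T_x\cap P$. On each of the induced paths, the sets of the active vertices have a connected union that meets $T_s$ and $T_t$. So their intervals cover $P$. Because the path is induced, none of its vertices can be skipped in this cover. Thus all the intervals are nonempty, consecutive ones intersect, and nonconsecutive ones are disjoint and ordered by index.

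\smallskip\noindent{\bf Offsets.}
Fix $u\in V(F)$. For a point of $P$, choose active vertices $w_a$ and $u_b$ present there. They do not conflict, so there is a unique multiple $o$ of $4$ with
\begin{equation}\label{eq:offset}
|b-a-o|\le1 .
\end{equation}
Changing $a$ or $b$ by one cannot change $o$ without creating a conflict. So $o$ depends only on the point. The points with a given value of $o$ form a closed set, and $P$ is connected. Therefore $o$ takes a single value $o(u)$ on all of $P$.

At a point of $I(w_2)$, inequality~\eqref{eq:offset} and $b\ge1$ give $o(u)\ge-2$. At a point of $I(w_{N-1})$, the bound $b\le N+8$ gives $o(u)\le10$. So $o(u)\in\{0,4,8\}$. The same two points provide an active index at most $11$ and an active index at least $N-2$. Hence $u_{11},\dots,u_{N-2}$ are all active.

\smallskip\noindent{\bf The offsets form a coloring.}
Suppose that $o(u)=o(v)=o$ for an edge $uv$ of $F$ with marks at index $j$. The indices $j-2,\dots,j+2$ are active in both strings. By~\eqref{eq:offset}, a point of $I(u_{j-2})\cap I(u_{j-1})$ lies in $I(w_a)$ for some active $w_a$ with $a\le j-o-1$. Likewise, a point of $I(v_{j+1})\cap I(v_{j+2})$ lies in $I(w_{a'})$ for some active $w_{a'}$ with $a'\ge j-o+1$. The first point therefore precedes the second. Since $u_{j-1}$ and $v_{j+1}$ conflict, all of $I(u_{j-1})$ precedes all of $I(v_{j+1})$. By symmetry, $I(v_{j-1})$ precedes $I(u_{j+1})$.

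The mark of $u_j$ is present from the end of $I(u_{j-1})$ to the start of $I(u_{j+1})$. The mark of $v_j$ is present from the end of $I(v_{j-1})$ to the start of $I(v_{j+1})$. Each of these two segments starts before the other ends. So the two marks share a bag, which contradicts legality. \qed
\end{proof}

\subsection{Realize the conflicts as distances}

Let $k\le\ell$ be positive integers. Let $G_0$ be a connected unweighted graph whose vertices include $V(J)$. We say that $G_0$ {\em realizes} $J$ if, in $G_0$, distinct vertices of $J$ are at distance at least $k$, vertices adjacent in $J$ are at distance at most $\ell$, and conflicting vertices are at distance at least $\ell+k$. Obtain $G$ from $G_0$ by adding, for every edge $xy$ of $J$, a new $x$-to-$y$ path with $2\ell$ edges. We call these paths {\em links}. They do not change the distances between vertices of $G_0$.

\begin{lemma}\label{lem:link}
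Let $G_0$ realize $J$. If $\tl(G)<\ell+k$, then $J$ has a legal model. If $G_0$ has a tree decomposition of length at most $\ell$ in which the ends of every edge of $J$ share a bag, then $\tl(G)\le\ell$.
\end{lemma}
\begin{proof}
For $x\in V(J)$, let $K_x$ consist of $x$ and the nearer halves of its links, midpoints included. Given a model of $G$, assign to $x$ the union of the sets of the vertices in $K_x$. This is a model of $J$. For the first statement, it suffices to show that $K_x$ and $K_y$ are at distance at least $\ell+k$ whenever $x$ and $y$ conflict.

Such $x$ and $y$ are not adjacent in $J$. A path from $K_x$ to $K_y$ first reaches $G_0$ either at $x$, or at a neighbor of $x$ in $J$ after at least $\ell$ steps. The same holds at its other end. If it uses both $x$ and $y$ in this way, its length is at least $\ell+k$. If it uses exactly one of them, it spends at least $\ell$ on a link and at least $k$ between two distinct vertices of $J$. If it uses neither, its length is at least $2\ell\ge\ell+k$.

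For the second statement, consider the link of $xy$, with midpoint $z$. Attach the bag $\{x,y,z\}$ to a bag that contains $x$ and $y$. Then attach to the new bag one bag for each half of the link. All these bags have diameter at most $\ell$. \qed
\end{proof}

In both constructions below we give lengths for $k=1$. For general $k$, every edge of $G_0$ is replaced by a path with $k$ edges, and $\ell$ is multiplied by $k$.

\paragraph{\bf Planar graphs.}
Let $\ell=28$. The graph $G_0$ consists of the edges $sg$ and $g't$ and a set of internally disjoint paths, called {\em columns}. The {\em height} of a point on a column is its signed distance from the midpoint, positive towards $s$ or $g$.
\begin{itemize}
\item Each string vertex $u_i$ has a column of length $30$ from $s$ to $t$. On it we place $u_i$, its two guards and its mark (if any), each at its own height.
\item Each clock vertex $w_i$ has a column from $g$ to $g'$, on which we place $w_i$ at its height. This column has length $28$ for $i=1$, and length $30$ otherwise.
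\end{itemize}
Then $d_{G_0}(g,g')=28$, $d_{G_0}(s,g')=d_{G_0}(g,t)=29$, and $d_{G_0}(s,t)=30$.

Consider two vertices of $J$ with opposite heights $h$ and $-h$. They lie on different columns. A path between them that visits both $\{s,g\}$ and $\{t,g'\}$ has length more than $28$. Any other path leaves both columns at their upper ends, or both at their lower ends. Its length is at least the sum of their half-lengths, which is at least $14+15$. So all conflicting pairs are at distance at least $29$.

All other pairs of $V(J)$ are at distance at most $28$:
\begin{itemize}
\item Two vertices on one column are at distance at most $22$.
\item Two vertices of heights $h,h'$ on different string columns are at distance at most $30-|h+h'|$. Nonzero sums of heights in $\{\pm2,\pm5,\pm8,10,-12\}$ have absolute value at least $2$.
\item If one or both of the two vertices is a clock vertex, the distance is at most $31-|h+h'|$. Nonzero sums that involve $\pm2$ or $\pm5$ have absolute value at least $3$.
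\item A special vertex is within $1+15+12=28$ of every vertex that has a height.
\end{itemize}
Hence $G_0$ realizes $J$. If $\tl(G)<29k$, then $F$ is $3$-colorable by Lemmas~\ref{lem:link} and~\ref{lem:no}. Conversely, let $F$ be $3$-colorable. The vertices of $J$ cut $G_0$ into paths of length at most $28k$, and the ends of each path share a bag in the model of Lemma~\ref{lem:yes}. We attach one bag for each path. Lemma~\ref{lem:link} then gives $\tl(G)\le28k$.

To draw $G$, put $s$ at the top and $t$ at the bottom. Draw the columns from left to right, grouped by string or clock and ordered by index. The links from $s$ and to $t$ run along the left and right sides of their group. Each link at $g$ or $g'$ runs next to the column of its other end. Every other link joins two consecutive columns. Between two such columns there are at most two of these links, and they share an end. So $G$ is planar.

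For the treewidth, add the edge $st$. The graph is then a union of parts, one for each group, glued along this edge. Deleting $s$ and $t$ from the part of a string leaves a subdivided path with some $4$-cycles along it and with pendant paths. Deleting $g$ and $g'$ from the part of the clock leaves a cycle with pendant paths. Both remainders have treewidth at most $2$, so $G$ has treewidth at most $4$. This proves Theorem~\ref{thm:hard}(a).

\paragraph{\bf Bounded treewidth.}
Let $\ell=2$. Divide $V(J)$ into twelve classes, one for each of the eight heights and one for each special vertex. Conflicts depend only on the classes. For every unordered pair of non-conflicting classes, equal classes included, create a {\em hub} adjacent to all vertices in these classes. Make the hubs pairwise adjacent, and let $G_0$ be the resulting graph. It has at most $78$ hubs.

Non-conflicting vertices of $J$ are at distance $2$. Conflicting vertices have no common neighbor, so they are at distance $3$. Thus $G_0$ realizes $J$, and $\tl(G)<3k$ implies that $F$ is $3$-colorable. Conversely, let $F$ be $3$-colorable. A hub is within distance $2k$ of every hub and every vertex of $J$. We add all hubs to all bags of the model of Lemma~\ref{lem:yes}, and attach one bag for each subdivided edge. Lemma~\ref{lem:link} gives $\tl(G)\le2k$.

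Finally, $J$ is a minor of the planar graph above, so its treewidth is at most $4$. Deleting the hubs from $G$ leaves a subdivision of $J$ with pendant and isolated paths. So $G$ has treewidth at most $82$, which proves Theorem~\ref{thm:hard}(b).

\section{Concluding Remarks}

We showed that $3/2$ is the approximation threshold of treelength on graphs of bounded treewidth for algorithms that run in $n^{O(\log\log n)}$ time, assuming that NP has no such algorithms. For planar graphs we ruled out an approximation scheme, but we did not determine the threshold. It lies between $29/28$ and $3/2$.

Our running time is not polynomial. The $\log\log n$ factor pays for recording which level of the hierarchy imposed each requirement on a skeleton. Rounding all requirements again at every level would remove this cost, but the errors would then accumulate. It would be interesting to avoid this, and to extend Theorem~\ref{thm:alg} to all graphs that exclude a fixed minor.

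\end{document}
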